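\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof that spheres admit no symmetric choice of multipaths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R.~Karasev and P.~Landweber proved, for five families of pairs $(m,n)$, that a multipath spanning $m$ distinct points of $S^n$ cannot be chosen continuously and $\Sigma_m$-equivariantly. We give a short proof that works for all $m\ge 2$ and $n\ge 1$. It covers their five theorems and confirms their conjecture, including the case $m=3$, $n=4$. The main step compares two mapping cones built on the space of regular polygons.
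\end{abstract}

\maketitle

\section{Introduction}

We first recall the setting, which is due to I.~Basabe, J.~Gonz\'alez, Yu.~B.~Rudyak, and D.~Tamaki~\cite{bgrt}. Let $m\ge 2$, and let $J_m$ be the wedge of $m$ copies of $[0,1]$ with common point $0$. The free end of the $i$-th copy is written $1_i$.

\begin{defn}
The \emph{configuration space} $F_m(X)\subset X^{\times m}$ consists of the $m$-tuples of pairwise distinct points of $X$. Its projection to the first coordinate is denoted by $\pi_1 : F_m(X)\to X$.
\end{defn}

\begin{defn}
A \emph{multipath} in $X$ is a continuous map $\gamma : J_m\to X$. Sending $\gamma$ to $(\gamma(1_1),\ldots,\gamma(1_m))$ defines a fibration over $X^{\times m}$, whose restriction over $F_m(X)$ is denoted by $\varepsilon_{m,X}$.
\end{defn}

The group $\Sigma_m$ permutes the branches of $J_m$ and the coordinates of $X^{\times m}$, and $\varepsilon_{m,X}$ is equivariant. Equivariant Schwarz genera of these fibrations are used in~\cite{bgrt} to bound the \emph{higher symmetric topological complexity} of $X$, a symmetric version of the invariants of M.~Farber~\cite{far} and Rudyak~\cite{ru}. For spheres, the most basic problem is the following.

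\begin{ques}
\label{question}
For which $m$ and $n$ is there a $\Sigma_m$-equivariant section of $\varepsilon_{m,S^n}$?
\end{ques}

By~\cite[Section~5]{bgrt} there is none if $n$ is odd or $m=2$. R.~Karasev and P.~Landweber~\cite[Theorems~1.5--1.7, 1.9, 1.10]{kl} proved that there is none in each of the following cases:
\begin{itemize}
\item $m\ge 3$ and $n\equiv 2\pmod 4$;
\item $m=3$, $4\mid n$, and $n\ne 4\cdot 3^s$ for all $s\ge 0$;
\item an odd prime $p$ divides $m$, and $n=4n'p^s$ with $p\nmid n'$ and $n'>\frac{p-1}{2}$;
\item $m\ge 5$ is prime and $4\mid n$;
\item $m\ge 4$ is even and $n\ge 2$.
\end{itemize}
They conjectured that a section never exists~\cite[Remark~1.12]{kl}. To our knowledge the remaining cases, such as $(m,n)=(3,4)$, $(3,12)$ and $(9,4)$, have stayed open. We prove all cases together:

\begin{thm}
\label{main}
Let $m\ge 2$ and $n\ge 1$. Then no section of $\varepsilon_{m,S^n}$ is $\Sigma_m$-equivariant.
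\end{thm}

This follows from a statement in which the homotopy need not respect any symmetry. A map is called \emph{invariant} if it is constant on orbits.

\begin{thm}
\label{invariant}
Let $m\ge 2$ and $n\ge 1$. Then $\pi_1 : F_m(S^n)\to S^n$ is not homotopic to a $\Sigma_m$-invariant map.
\end{thm}

\begin{rem}
Several ideas below come from~\cite{kl}: restricting to the Stiefel manifold $V$ of regular polygons, squaring the Thom class of the tangent bundle, applying Steenrod powers to a class from $H^*(\mathbb Z_p)$, and using free modules in the Cartan--Leray spectral sequence. The degree argument for odd $n$ is that of~\cite{bgrt}. The simplification comes from three changes.
\begin{enumerate}
\item We use the mapping cone of the covering $V\to V/\mathbb Z_p$, where \cite{kl} uses the cone of a map from a quotient of $V$ to $S^n$. The cup square and the Steenrod powers can then be read off in one space, which sees one more degree of $H^*(\mathbb Z_p)$.
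\item We use the normalizer of $\mathbb Z_p$ in $\Sigma_m$, as in the classical computation of $H^*(\Sigma_p;\mathbb F_p)$ (see~\cite[Chapter~XII]{ce}). It excludes every dimension that the Steenrod powers leave open.
\item For even $m$ we observe that $V/(\mathbb Z_2\times\mathbb Z_2)$ is a flag manifold, which settles this case in a few lines.
\end{enumerate}
The proof in~\cite{kl} relies on Handel's cohomology of dihedral groups, the Dom\'{\i}nguez--Gonz\'alez--Landweber cohomology of $F_2(\mathbb RP^n)/\Sigma_2$, the Cohen--Taylor theorem on $H^*(F_m(\mathbb R^n))$, and Nakaoka's theorem on wreath products. None of these is needed here. We use only textbook facts from~\cite{ce,hat,ms}.
\end{rem}

\begin{rem}
The reduced equivariant Schwarz genus of $\varepsilon_{3,S^n}$ is at most $1$ by~\cite{bgrt} (see also~\cite[Remark~1.13]{kl}). By Theorem~\ref{main} it equals $1$ for every $n$.
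\end{rem}

The coincidence theorem~\cite[Corollary~1.14]{kl} also extends to all $m$ and $n$:

\begin{cor}
\label{coincidence}
Let $m\ge 2$ and $n\ge 1$. Every continuous $\Sigma_m$-invariant map $f : F_m(S^n)\to S^n$ sends some configuration to one of its own points.
\end{cor}

\begin{proof}
Otherwise the invariant map $-f$ is nowhere antipodal to $\pi_1$, so the two maps are homotopic. This contradicts Theorem~\ref{invariant}.
\end{proof}

Thus a new point cannot be added continuously to unordered configurations on a sphere. For $S^2$ much more is known; see D.~Gon\c{c}alves and J.~Guaschi~\cite{gg} and L.~Chen and N.~Salter~\cite{cs}.

Section~\ref{reduction-sec} deduces Theorem~\ref{main} from Theorem~\ref{invariant}. Section~\ref{polygons-sec} introduces the regular polygons, and Section~\ref{coh-sec} contains two cohomology computations. Theorem~\ref{invariant} is proved in Sections~\ref{easy-sec} and~\ref{odd-sec}. Section~\ref{remarks-sec} comments on the case $m=3$, $n=4$ and on refinements for polygons.

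\section{Reduction of Question~\ref{question}}
\label{reduction-sec}

Suppose that $x\mapsto\gamma_x$ is an equivariant section of $\varepsilon_{m,S^n}$. The common point $0\in J_m$ is fixed by $\Sigma_m$, so $h(x)=\gamma_x(0)$ is an invariant map. The first branches of the multipaths $\gamma_x$ form a homotopy from $h$ to $\pi_1$. Hence Theorem~\ref{invariant} implies Theorem~\ref{main}.

For the proof of Theorem~\ref{invariant} we put $F=F_m(S^n)$ and assume, for a contradiction, that
$$
h : F\to S^n\quad\text{is $\Sigma_m$-invariant and}\quad h\simeq\pi_1 .
$$
The letter $\alpha$ denotes the fundamental class in $H^n(S^n)$, with whichever coefficients are in use.

\section{Regular polygons in $F_m(S^n)$}
\label{polygons-sec}

\begin{defn}
Let $V$ be the Stiefel manifold of orthonormal pairs $(x,y)$ in $\mathbb R^{n+1}$, and let $\pi(x,y)=x$. Define $\varphi : V\to F$ by
$$
\varphi(x,y)=\Bigl(x\cos\frac{2\pi j}{m}+y\sin\frac{2\pi j}{m}\Bigr)_{j=0,\ldots,m-1}.
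$$
\end{defn}

The group $O(2)$ acts freely on $V$ by changing the orthonormal basis $(x,y)$ of a fixed plane. Its dihedral subgroup $D_{2m}$, generated by the rotation through $2\pi/m$ and the flip $(x,y)\mapsto(x,-y)$, only relabels the vertices of the polygon $\varphi(x,y)$. Since $\pi_1\circ\varphi=\pi$, we obtain
\begin{equation}
\label{restricted}
h\circ\varphi : V\to S^n\quad\text{is $D_{2m}$-invariant and}\quad h\circ\varphi\simeq\pi .
\end{equation}

The map $\pi$ is the sphere bundle of the tangent bundle $\tau$ of $S^n$, whose Euler class is $(1+(-1)^n)\alpha$. The Gysin sequence therefore gives:

\begin{lem}
\label{gysin}
The class $\pi^*\alpha\in H^n(V;\mathbb F_2)$ is nonzero. If $n$ is even and $p$ is an odd prime, then $V$ has the mod $p$ cohomology of $S^{2n-1}$.
\end{lem}

\section{The cohomology of two orbit spaces}
\label{coh-sec}

In this section $n=2k$ is even, $p$ is an odd prime dividing $m$, and coefficients are in $\mathbb F_p$. Let $G\subset D_{2m}$ be the rotation group of order $p$. It permutes the $m$ vertex labels freely. We regard it also as a subgroup of $\Sigma_m$, so that $\varphi$ is $G$-equivariant.

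Let $w\in H^2(G)$ be the Bockstein of a generator of $H^1(G)=\mathrm{Hom}(G,\mathbb F_p)$. Each group $H^{2j}(G)$ is one-dimensional and spanned by $w^j$. The Steenrod powers satisfy~\cite[Section~4.L]{hat}
\begin{equation}
\label{steenrod}
\mathcal P^i(w^k)=\binom{k}{i}w^{k+(p-1)i}.
\end{equation}

For a free $G$-complex $Z$ we also write $w$ for the image of this class in $H^2(Z/G)$. The Cartan--Leray spectral sequence $H^i(G;H^j(Z))\Rightarrow H^{i+j}(Z/G)$ shows the following: if $\widetilde H^j(Z)=0$ for $j<d$, then $H^j(G)\to H^j(Z/G)$ is bijective for $j<d$ and injective for $j=d$. In particular $w^k\ne 0$ in $H^n(V/G)$, by Lemma~\ref{gysin}.

\begin{lem}
\label{cone}
Let $Y=(V/G)\cup_q CV$ be the mapping cone of the covering $q : V\to V/G$. The class $w$ extends over $Y$ in such a way that $w^k$ spans $H^n(Y)$ and $w^n\neq 0$ in $H^{2n}(Y)$.
\end{lem}

\begin{proof}
The join $Z=V*G$ consists of $V$ with $p$ cones attached. The group $G$ acts freely on $Z$ and permutes these cones, so $Z/G=Y$. Since $Z$ is homotopy equivalent to a wedge of $p-1$ copies of the suspension $SV$, Lemma~\ref{gysin} gives $\widetilde H^j(Z)=0$ for $j<2n$. Now apply the preceding observation with $d=2n$.
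\end{proof}

\begin{lem}
\label{config}
The class $\pi_1^*\alpha\in H^n(F)$ is zero, and the kernel of $H^n(F/G)\to H^n(F)$ is spanned by $w^k$.
\end{lem}

\begin{proof}
Let $M=(S^n)^{\times m}$, and let $\alpha_1,\ldots,\alpha_m$ be the standard basis of $H^n(M)$. The complement $\Delta=M\setminus F$ is the union of the closed connected oriented submanifolds $\Delta_{ij}=\{x_i=x_j\}$, $i<j$, of codimension $n$. Any two of them meet in a set whose codimension in each is $n\ge 2$. So the duality $H^r(M,F)\cong H_{mn-r}(\Delta)$ shows that $H^r(M,F)=0$ for $r<n$, and that $H^n(M,F)$ has a basis dual to the fundamental classes of the $\Delta_{ij}$. Hence $\widetilde H^r(F)=0$ for $r<n-1$, and there is an exact sequence of $G$-modules
$$
0\to H^{n-1}(F)\to H^n(M,F)\xrightarrow{\ \lambda\ } H^n(M)\to H^n(F).
$$

As $n$ is even, the Poincar\'e dual of $\Delta_{ij}$ in $M$ is $\pm(\alpha_i+\alpha_j)$. These classes span $H^n(M)$, because $m\ge 3$ and
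$$
2\alpha_i=(\alpha_i+\alpha_j)+(\alpha_i+\alpha_l)-(\alpha_j+\alpha_l).
$$
Thus $\lambda$ is onto, and $\pi_1^*\alpha=\alpha_1|_F=0$.

The group $G$ has odd order and permutes the labels freely, so it also permutes the unordered pairs of labels freely. Therefore $H^n(M)$ and $H^n(M,F)$ are free $\mathbb F_p[G]$-modules. Then $\lambda$ splits, $H^{n-1}(F)$ is a direct summand of a free module, and $H^1(G;H^{n-1}(F))=0$. In total degree $n$, the Cartan--Leray spectral sequence of $F$ can thus be nonzero only at $H^0(G;H^n(F))$ and $H^n(G)$. This proves the second claim.
\end{proof}

\section{Proof of Theorem~\ref{invariant} for odd $n$ and for even $m$}
\label{easy-sec}

Let $n$ be odd. Identify $\mathbb R^{n+1}$ with $\mathbb C^{(n+1)/2}$ and consider the self-map $x\mapsto h(\varphi(x,ix))$ of $S^n$. By~(\ref{restricted}) it is homotopic to the identity and invariant under multiplication by the $m$-th roots of unity. It factors through the $m$-fold covering of the oriented lens space $S^n/\mathbb Z_m$, so its degree is divisible by $m$, a contradiction.

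Now let $m$ be even, and take coefficients in $\mathbb F_2$. The group $D_{2m}$ contains the group $K$ of the four maps $(x,y)\mapsto(\pm x,\pm y)$. The quotient $V/K$ is the manifold of pairs of orthogonal lines $(\ell_1,\ell_2)$, that is, the projectivization of the bundle $\ell_1^\perp$ over $\mathbb RP^n$. By the Leray--Hirsch theorem, the ring $H^*(V/K)$ is generated by the first Stiefel--Whitney classes of the line bundles $\ell_1$ and $\ell_2$. Over $V$ these bundles are trivialized by $x$ and $y$, so $H^n(V/K)\to H^n(V)$ is zero. But by~(\ref{restricted}) the map $\pi$ factors through $V/K$ up to homotopy. Hence $\pi^*\alpha=0$, contrary to Lemma~\ref{gysin}.

\section{Proof of Theorem~\ref{invariant} for even $n$ and odd $m$}
\label{odd-sec}

Choose a prime $p\mid m$ and keep the notation of Section~\ref{coh-sec}. Let $p^s$ be the largest power of $p$ that divides $k=n/2$.

\begin{lem}
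\label{key}
Let $g : V/G\to S^n$ be a map with $g\circ q\simeq\pi$. Then $g^*\alpha$ is a nonzero multiple of $w^k$, and $k<(p-1)p^s$.
\end{lem}

\begin{proof}
Let $T$ be the mapping cone of $g\circ q$. It is homotopy equivalent, relative to $S^n$, to the mapping cone of $\pi$, which is the Thom space of $\tau$. Let $U\in H^n(T)$ be the Thom class. Since the Euler class of $\tau$ is $2\alpha$, we have $U|_{S^n}=2\alpha$, and $U^2$ spans $H^{2n}(T)$. Since $\tau\oplus\mathbb R$ is trivial, the suspension $ST$ is homotopy equivalent to $S^{n+1}\vee S^{2n+1}$. So $\mathcal P^iU=0$ for all $i>0$.

Define $f : Y\to T$ to be $g$ on $V/G$ and the identity on the cone $CV$. The map $Y\to SV$ that collapses $V/G$ is surjective on $H^{2n}$, because $\dim V/G=2n-1$. This map factors through $f$, so $(f^*U)^2$ spans $H^{2n}(Y)$. By Lemma~\ref{cone} that group is nonzero, and therefore
$$
f^*U=c\,w^k\quad\text{with } c\ne 0 .
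$$
Restriction to $V/G$ gives $2g^*\alpha=c\,w^k\neq 0$, which is the first claim.

Next, (\ref{steenrod}) gives
$$
0=f^*\bigl(\mathcal P^{p^s}U\bigr)=c\binom{k}{p^s}w^{k+(p-1)p^s}\quad\text{in } H^*(Y).
$$
Modulo $p$ we have $(1+t)^k=(1+t^{p^s})^{k/p^s}$, so $\binom{k}{p^s}=k/p^s\ne 0$ in $\mathbb F_p$. Since $w^{2k}\ne 0$ in $H^*(Y)$, it follows that $k+(p-1)p^s>2k$.
\end{proof}

Let $\bar h : F/G\to S^n$ be induced by $h$. By~(\ref{restricted}), Lemma~\ref{key} applies to the composite $V/G\to F/G\to S^n$. Thus $\bar h^*\alpha\ne 0$ and $k<(p-1)p^s$. The pullback of $\bar h^*\alpha$ to $F$ is $h^*\alpha=\pi_1^*\alpha$, so by Lemma~\ref{config} the class $\bar h^*\alpha$ is a multiple of $w^k$.

Let $\sigma$ generate $G$, and let $a$ be a primitive root modulo $p$. Both $\sigma$ and $\sigma^a$ are products of $m/p$ disjoint $p$-cycles, so $\rho\sigma\rho^{-1}=\sigma^a$ for some $\rho\in\Sigma_m$. Then $\rho$ induces a homeomorphism of $F/G$. This homeomorphism multiplies $w$ by $a$, because the automorphism $\sigma\mapsto\sigma^a$ multiplies $H^1(G)$ by $a$. It fixes the nonzero class $\bar h^*\alpha$, because $h$ is $\Sigma_m$-invariant. Hence $a^k=1$ in $\mathbb F_p$, that is, $p-1$ divides $k$.

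So $(p-1)p^s$ divides $k$, which contradicts $k<(p-1)p^s$. Theorems~\ref{invariant} and~\ref{main} are proved. \qed

\section{Remarks about the case $m=3$, $n=4$ and about polygons}
\label{remarks-sec}

For $m=3$ and $n=4$ the obstruction is $\mathcal P^1(w^2)=2w^4$. This class vanishes on the $7$-manifold $V/G$, which is the difficulty described in~\cite[Section~11]{kl}. It does not vanish on the cone $Y$.

\begin{rem}
\label{dihedral-rem}
The first three theorems of~\cite{kl} are proved there using only $D_{2m}$-invariance on the space of polygons. Our argument keeps this refinement, since (\ref{restricted}) alone is contradictory in the following cases:
\begin{itemize}
\item $n$ is odd or $m$ is even, by Section~\ref{easy-sec}.
\item $n=4n'p^s$, where $p\mid m$ is an odd prime, $p\nmid n'$ and $n'\ge\frac{p-1}{2}$, by Lemma~\ref{key}.
\item $m$ is odd and $n\equiv 2\pmod 4$. Here the flip sends $w$ to $-w$ and fixes $g^*\alpha$, so Lemma~\ref{key} would force $k$ to be even.
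\end{itemize}
In particular, polygons suffice for every $n$ when $m$ is divisible by $2$ or $3$. In the other cases we use the normalizer of $G$. So we do not reprove the side observation in~\cite[Remark~1.15]{kl} that, for prime $m\ge 5$, dihedral invariance on all of $F$ is enough.
\end{rem}

\begin{rem}
The configuration in Corollary~\ref{coincidence} can always be taken to be a regular polygon $\varphi(x,y)$. Otherwise $h=-f$ satisfies~(\ref{restricted}), and by Remark~\ref{dihedral-rem} we may assume that $m$ is odd and $4\mid n$. Beyond~(\ref{restricted}), Section~\ref{odd-sec} used the homotopy $h\simeq\pi_1$ only to see that $h^*\alpha=0$ in $H^n(F)$. For $n\ge 4$ this whole group vanishes. Indeed, the $\Delta_{ij}$ then meet in codimension at least $4$, so
$$
H^{n+1}(M,F)\cong H_{(m-1)n-1}(\Delta)\cong\bigoplus_{i<j} H_{(m-1)n-1}(\Delta_{ij})=0,
$$
while the map $H^n(M)\to H^n(F)$ is zero.
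\end{rem}

\end{document}
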